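# Factorization and functoriality of the motives of unitary Shimura varieties, assuming a linear case of Grothendieck's period conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

The Langlands–Kottwitz formula predicts that the motive of a stable automorphic representation in a unitary Shimura variety is a tensor product, over the infinite places, of exterior powers of motives of rank $n$. Harris, Lin and Grobner–Harris–Lin have proved period relations which this prediction implies. We show that the implication can be reversed if the period spaces of non-isomorphic simple motives are linearly independent. Under this hypothesis, for compact Shimura varieties and sufficiently regular representations with large monodromy, the factorization is realized by motivated cycles. We obtain similar results for the Jacquet–Langlands transfer, cyclic base change, automorphic induction and tensor products. The hypothesis is a case of Grothendieck's period conjecture, and we do not prove it.

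## Introduction

Let $\Pi$ be a conjugate self-dual cohomological cuspidal representation of $GL_n$ over a CM field. For each sign $I$ it gives a motive $H_I(\Pi)$ in the cohomology of a unitary Shimura variety. The Petersson norm of an arithmetic holomorphic form is a period $P^{(I)}(\Pi)$ attached to this motive.

J. Lin showed in [Lin15], [Lin26] that these periods are products of local periods. She also showed in [Lin15] that they are compatible with cyclic base change and automorphic induction. Grobner, Harris and Lin [GHL25] factorized the local periods further, in terms of ball quotients.

The expected reason for all these relations is that the motives themselves factorize. The Tate conjecture would give algebraic cycles which do this, and it is already a problem to find the corresponding Hodge classes. For $GL_2$, Ichino and Prasanna [IP23] constructed Hodge classes realizing the Jacquet–Langlands transfer. For $n\geq 3$ we know of no construction of a class realizing the factorization.

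We show that a single period determines the motive, provided the following hypothesis holds. Motives are those of André [And96], over $\overline{\mathbb Q}$ and with coefficients in $\overline{\mathbb Q}$. We write $\mathrm{Per}(X)\subset\mathbb C$ for the $\overline{\mathbb Q}$-span of the periods of $X$.

**Hypothesis P.** *If $X_1,\dots,X_k$ are pairwise non-isomorphic simple motives, then the sum $\mathrm{Per}(X_1)+\dots+\mathrm{Per}(X_k)$ is direct.*

This follows from Grothendieck's period conjecture (Section 1.1). **All the main results below are conditional on it.** We have not been able to obtain them unconditionally.

Period relations were used to find Hodge classes on Hilbert modular surfaces by Murty and Ramakrishnan [MR87]. Periods are treated as semi-invariant functions of the period matrix in Yoshida's paper [Yos01]. Our argument is close in spirit to both.

**Theorems:**

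Let $F$ be a CM field of degree $2d\geq4$ with CM type $\Sigma$. We assume that $\Pi$ is *admissible* and that the sign $I:\Sigma\to\{0,\dots,n\}$ is *anisotropic* (Section 1.2). We write $H_{r,\sigma}(\Pi)$ for the motive whose sign is $r$ at $\sigma$ and $0$ elsewhere. We put $M_\sigma(\Pi)=H_{1,\sigma}(\Pi)$; it has rank $n$.

The highest Hodge component of each of these motives $X$ is a line. Let $X^{\rm top}$ be the simple summand which contains it. We write $X\asymp Y$ if $X^{\rm top}\cong Y^{\rm top}\otimes L$ for a motive $L$ of rank one. If $X$ and $Y$ have the same rank and one of them is simple, this says that $X\cong Y\otimes L$.

**Theorem 0.1.** *Assume Hypothesis P.*

1. *Up to $\asymp$, the motive $H_I(\Pi)$ depends neither on the Hermitian space of sign $I$ nor on the member of the packet of $\Pi$.*
2. *We have $H_I(\Pi)\asymp\bigotimes_{\sigma\in\Sigma}H_{I(\sigma),\sigma}(\Pi)$.*

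**Theorem 0.2.** *Assume Hypothesis P. Let $\Pi$ be $(n+5)$-regular, and suppose that the motivic Galois group of $\bigoplus_\sigma M_\sigma(\Pi)$ contains $\prod_\sigma SL_n$. Then there is a motive $L$ of rank one such that*
$$H_I(\Pi)\;\cong\;L\otimes\bigotimes_{\sigma\in\Sigma}\Lambda^{I(\sigma)}M_\sigma(\Pi).$$

The condition on the motivic Galois group holds whenever the $\ell$-adic monodromy group contains $\prod_\sigma SL_n$. The isomorphism is a motivated cycle, so it respects the Hodge structures, the de Rham structures and the Galois actions at once.

**Theorem 0.3.** *Assume Hypothesis P. Suppose that all the representations below are admissible. Let $F'/F$ be a cyclic extension of CM fields, and give $F'$ the CM type above $\Sigma$.*

1. *If $\Pi=AI_{F'/F}(\Pi')$, then $H_I(\Pi)\asymp H_{I'}(\Pi')$, where $I'$ is the sign defined in Section 6.1.*
2. *We have $H_{r,\sigma'}(BC_{F'/F}(\Pi))\asymp H_{r,\sigma}(\Pi)$ for every $\sigma'\mid\sigma$.*
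3. *Let $\Pi$ and $\Pi'$ have ranks $n,n'\geq2$ over $F$, not both even. If their tensor product lift $\Psi$ exists and is $16$-regular, then $M_\sigma(\Psi)\asymp M_\sigma(\Pi)\otimes M_\sigma(\Pi')$.*

**Corollary 0.4.** *Keep the assumptions of Theorem 0.2.*

1. *The $d(n-1)$ local periods $P^{(r)}(\Pi,\sigma)$, $0<r<n$, are algebraically independent over the field generated by $\overline{\mathbb Q}$, $\pi$ and all CM periods.*
2. *Suppose that the $\ell$-adic monodromy group of $\bigoplus_\sigma M_\sigma(\Pi)$ contains $\prod_\sigma SL_n$. Then in any tensor product of the $H_I(\Pi)$, their duals and Tate motives, every Tate class is a linear combination of Hodge classes.*

**Idea of the proof:**

We use four known relations, recalled in Chapter 4.

- **Ingredient A** expresses $P^{(I)}(\Pi)$ as a critical value.
- **Ingredient B** is Lin's factorization.
- **Ingredient C** is the factorization of [GHL25]. It is needed only for Theorem 0.2 and its corollary.
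- **Ingredient D** is the formula for Rankin–Selberg values. It is needed only for Theorem 0.3(3).

**Step 1.** We construct an antilinear symmetry of $X=H_I(\Pi)$. It shows that the Petersson norm is a period of the simple motive $(X\otimes X)^{\rm top}$.

**Step 2.** By Hypothesis P, this period determines the highest weight of $X^{\rm top}$ for the derived motivic Galois group. A multiplicative relation between periods therefore becomes an additive relation between highest weights.

**Step 3.** Ingredient C contains an unknown archimedean constant. As in [Lin15, §9.3], we eliminate it by comparison with a representation induced from a Hecke character. We then use the fact that a fundamental weight is not the sum of two non-zero dominant weights.

**Plan for the text:**

Chapter 1 fixes notation. Chapter 2 contains Step 2, and Chapter 3 contains Step 1. The four ingredients are stated in Chapter 4. We prove factorization in Chapter 5, functoriality in Chapter 6 and the corollary in Chapter 7.

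## 1. Notation

### 1.1 Motives and periods

We fix $\overline{\mathbb Q}\subset\mathbb C$. André's motives form a semisimple Tannakian category [And96]. A motive $X$ has realizations $X_B$ and $X_{DR}$. For the second one we identify the base field with the coefficient field. Both are then $\overline{\mathbb Q}$-structures on one complex vector space $X_{\mathbb C}$. A *period* of $X$ is a number $\gamma(\omega)$ with $\gamma\in X_B^\vee$ and $\omega\in X_{DR}$.

The coordinate ring of the torsor of tensor isomorphisms between these two realizations is
$$\bigoplus_{X\text{ simple}}X_B^\vee\otimes X_{DR}.$$
Grothendieck's conjecture says that evaluation at the comparison isomorphism is injective on this ring [And04, §7.5]. It therefore implies Hypothesis P.

Let $\mathcal C\subset\mathbb C^\times$ be the group of numbers of which some positive power is a period of a motive of rank one. It contains $\overline{\mathbb Q}^\times$, $2\pi i$ and the CM periods. For non-zero numbers $x,y$ we write $x\approx y$ if $x/y\in\mathcal C$.

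### 1.2 Automorphic representations

Let $\Pi$ be a conjugate self-dual cohomological cuspidal representation of $GL_n(\mathbb A_F)$. Write its infinity type at $\sigma$ as $((z/\bar z)^{a_i(\sigma)})_{1\le i\le n}$, with $a_1(\sigma)>\dots>a_n(\sigma)$. It is *$N$-regular* if all consecutive differences are at least $N$. This is called $(N-1)$-regular in [Lin26] and [GHL25].

A Hermitian space over $F$ has *sign* $I$ if its signature at each $\sigma$ is $(n-I(\sigma),I(\sigma))$. We call $I$ *anisotropic* if $I(\sigma)\in\{0,n\}$ for some $\sigma$. The Shimura variety is then compact.

We call $\Pi$ *admissible* if it is $6$-regular and $\Pi^\vee$ descends to a unitary group of every sign. The descent condition is automatic for odd $n$. It holds for any $n$ if the parameter of $\Pi$ at some inert finite place is discrete for the unitary group.

Let $\eta$ be an algebraic Hecke character with infinity type $z^{a(\sigma)}\bar z^{b(\sigma)}$. Suppose that none of the numbers $a(\sigma)-b(\sigma)+2a_i(\sigma)$ is zero. We put
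$$I(\Pi,\eta)(\sigma)=\#\{i : a(\sigma)-b(\sigma)+2a_i(\sigma)<0\}.$$
A pair $(\eta,m)$ is *adapted to $(\Pi,I)$* if $I(\Pi,\eta)=I$ and $m$ is a critical point of $L(s,\Pi\otimes\eta)$ in the half-plane of absolute convergence. If $\Pi$ is admissible, adapted pairs exist for every $I$. The value $L^S(m,\Pi\otimes\eta)$ is then non-zero. Its class modulo $\overline{\mathbb Q}^\times$ does not depend on the finite set $S$ of omitted places, which contains the infinite ones.

## 2. Quadratic periods and highest weights

### 2.1 Real structures

**Definition 2.1.** A pure motive $X$ is *pointed* if the smallest non-zero step of its Hodge filtration is a line. We denote by $\omega_X\in X_{DR}$ a generator of this line.

In a decomposition of $X$ into simple motives, exactly one summand has a Hodge component of the highest type. This summand is $X^{\rm top}$, and it contains $\omega_X$. A tensor product of pointed motives is pointed, with $\omega_{X\otimes Y}=\omega_X\otimes\omega_Y$.

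**Definition 2.2.** A *real structure* on a pure motive $X$ is a pair $(h,\dagger)$ as follows.

1. $h$ is a non-degenerate Hermitian form on $X_{\mathbb C}$. It takes algebraic values on $X_B$, and the Hodge components are orthogonal for it.
2. $\dagger$ is an antilinear bijection of $X_{\mathbb C}$ which preserves $X_B$, $X_{DR}$ and each Hodge component.

If $X$ is also pointed, we put $Q(X)=h(\omega_X,\omega_X)\neq0$.

Real structures pass to tensor products and exterior powers, and
$$Q(X\otimes Y)\approx Q(X)Q(Y).\tag{2.1}$$

Suppose that all the Hodge components of $X$ are lines. Take a basis $e_1,e_2,\dots$ of $X_{DR}$ adapted to the Hodge filtration, starting from the smallest step. Let $\omega_j$ be the projection of $e_j$ to the $j$-th Hodge component, and put $Q_j(X)=h(\omega_j,\omega_j)$. Then $\Lambda^rX$ is pointed, with generator $e_1\wedge\dots\wedge e_r=\omega_1\wedge\dots\wedge\omega_r$. Hence
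$$Q(\Lambda^rX)\approx Q_1(X)\cdots Q_r(X).\tag{2.2}$$

**Lemma 2.3.** *Let $X$ be pointed with a real structure. For every $k\geq1$, the number $Q(X)^k$ is a period of the simple motive $(X^{\otimes2k})^{\rm top}$.*

**Proof.** The form $b(x,y)=h(x,\dagger y)$ is bilinear and takes algebraic values on $X_B$. The map $\dagger$ preserves the line $\overline{\mathbb Q}\,\omega_X$, so $b(\omega_X,\omega_X)\in\overline{\mathbb Q}^\times Q(X)$.

The vector $\omega_X^{\otimes2k}$ lies in the de Rham realization of $(X^{\otimes2k})^{\rm top}$. Restrict the Betti functional $b^{\otimes k}$ to this summand and evaluate it on that vector. ∎

### 2.2 The highest weight of a pointed motive

Each argument below involves finitely many motives. Let $G$ be the motivic Galois group of their sum. It is a reductive group over $\overline{\mathbb Q}$.

**Lemma 2.4.** *Under Hypothesis P, the group $G$ is connected.*

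**Proof.** An irreducible representation of $G/G^\circ$ is a simple motive $X$ with finite Galois group. Its torsor of periods is finite over $\overline{\mathbb Q}$, so $\mathrm{Per}(X)=\overline{\mathbb Q}=\mathrm{Per}(\mathbf 1)$. Hypothesis P gives $X\cong\mathbf 1$. ∎

We assume Hypothesis P in the rest of this chapter.

The Hodge decomposition is a tensor grading, so it comes from a cocharacter of $G_{\mathbb C}$. The stabilizer of the Hodge filtration is therefore a parabolic subgroup. Choose a Borel subgroup $B$ inside it and a maximal torus $T\subset B$. Put $T'=T\cap G^{\rm der}_{\mathbb C}$. This is a maximal torus of the derived group.

If $X$ is pointed, then $B$ preserves the line $\mathbb C\omega_X$. This line is thus the highest weight line of $X^{\rm top}$. We denote its weight for $T'$ by $\lambda(X)$. It is dominant, and
$$\lambda(X\otimes Y)=\lambda(X)+\lambda(Y).\tag{2.3}$$

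**Proposition 2.5.** *Let $X$ and $Y$ be pointed motives.*

1. *If $\lambda(X)=\lambda(Y)$, then $X\asymp Y$. In particular, if $\lambda(X)=0$, then $X^{\rm top}$ has rank one.*
2. *If $X$ and $Y$ have real structures and $Q(X)\approx Q(Y)$, then $\lambda(X)=\lambda(Y)$.*

**Proof.** (1) The highest weights of $X^{\rm top}$ and $Y^{\rm top}$ for $T$ differ by a character of $T/T'=(G/G^{\rm der})_{\mathbb C}$. This character is a motive $L$ of rank one, and $X^{\rm top}\cong Y^{\rm top}\otimes L$.

(2) There are an integer $k\geq1$ and a period $z$ of a rank one motive $L$ such that $Q(X)^k=zQ(Y)^k$. By Lemma 2.3, this non-zero number is a period of both simple motives
$$(X^{\otimes2k})^{\rm top}\qquad\text{and}\qquad(Y^{\otimes2k})^{\rm top}\otimes L.$$
They are isomorphic by Hypothesis P. In particular, $L$ belongs to the tensor category generated by $X$ and $Y$, and $G^{\rm der}$ acts trivially on it. Hence $2k\lambda(X)=2k\lambda(Y)$. The character group of $T'$ is torsion-free, which gives the result. ∎

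## 3. The motives of unitary Shimura varieties

This chapter does not use Hypothesis P.

### 3.1 Construction

We recall the standard construction; see [Har97, §2] and [Lin15, Chapter 4].

Let $V$ be a Hermitian space of anisotropic sign $I$. Let $U=U(V)$, a group over the maximal totally real subfield $F^+$, and let $\mathcal D$ be its symmetric domain. For a small open compact subgroup $K$, put
$$S_K=U(F^+)\backslash\mathcal D\times U(\mathbb A_f)/K.$$
This is a smooth projective variety of dimension $D=\sum_\sigma I(\sigma)(n-I(\sigma))$.

A point $z\in\mathcal D$ splits $V_{\mathbb R}=\prod_{\sigma\in\Sigma}V_\sigma$ into a positive and a negative part. Let $J_z$ be $i$ on the first part and $-i$ on the second. Fix an $\mathcal O_F$-lattice $N\subset V$ whose completion $\widehat N$ is $K$-stable. The tori
$$A_{(z,g)}=(V_{\mathbb R},J_z)/(V\cap g\widehat N)$$
form a polarized abelian scheme $A\to S_K$ with an action of $\mathcal O_F$. By the moduli interpretation, $S_K$, $A$ and the Hecke correspondences are defined over $\overline{\mathbb Q}$.

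Let $W$ be an irreducible algebraic representation of $\mathrm{Res}_{F^+/\mathbb Q}U$. Its local system is cut out by algebraic correspondences in the relative cohomology of a fibre power $A^t$. So $H^D(S_K,W)$ is a motive with a Hecke action.

Let $\pi$ be a cuspidal representation of $U(\mathbb A)$ with base change $\Pi^\vee$, and with $\pi_\infty$ in the holomorphic discrete series. Choose $W$ so that $\pi$ contributes to the cohomology, and choose $K$ with $\pi_f^K\neq0$. We define
$$H_I(\Pi)=\mathrm{Hom}_{\rm Hecke}\big(\pi_f^K,\,H^D(S_K,W)\big).$$

Since $\Pi$ is cuspidal, every member of the discrete series packet of $\pi_\infty$ occurs exactly once together with $\pi_f$ [Mok15], [KMSW14], [AGIKMS]. Hence
$$\mathrm{rank}\,H_I(\Pi)=\prod_{\sigma\in\Sigma}\binom{n}{I(\sigma)}.\tag{3.1}$$

The holomorphic member has a strictly larger Hodge number than the others [Lin15, §4.3]. Thus $H_I(\Pi)$ is pointed, and its highest de Rham line consists of the arithmetic holomorphic forms. The same formula for the Hodge numbers shows that all the Hodge components of $M_\sigma(\Pi)$ are lines.

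### 3.2 The real structure

**Proposition 3.1.** *The motive $H_I(\Pi)$ has a real structure. On each Hodge component, $h$ is the Petersson product of harmonic representatives, up to a factor in $\mathcal C$.*

**Proof.** Choose an orthogonal basis of $V$, and let $\kappa$ be the conjugation of coordinates. It acts on $U$ by $g\mapsto\kappa g\kappa^{-1}$, and it acts antiholomorphically on $\mathcal D$. We may take $N$ and $K$ stable under $\kappa$.

We have $\kappa J_z=-J_{\kappa z}\kappa$. Hence $\kappa$ induces an antiholomorphic involution of $A^t(\mathbb C)$. In terms of moduli, it replaces an abelian variety by its complex conjugate and composes the action of $\mathcal O_F$ with conjugation. It therefore comes from an isomorphism over $\overline{\mathbb Q}$ between $A^t$ and its conjugate variety.

On $H^*(A^t(\mathbb C),\mathbb C)$, put
$$\dagger x=\overline{\kappa^*x}.$$
This map is antilinear and preserves the Betti $\overline{\mathbb Q}$-structure. It preserves the de Rham structure by the previous paragraph. It preserves Hodge types, because $\kappa^*$ and complex conjugation both exchange $(p,q)$ with $(q,p)$.

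The map $\dagger$ sends the isotypic part for $(W,\pi_f)$ to the isotypic part for $(\overline{W\circ\kappa},\overline{\pi_f\circ\kappa})$. We have $W\circ\kappa\cong W^\vee\cong\overline W$. We also have $\pi_f\circ\kappa\cong\pi_f^\vee$, by [MVW87, Chapter 4, II.1] at the non-split places and by the theorem of Gelfand and Kazhdan at the split places. Finally, $\pi_f^\vee\cong\overline{\pi_f}$ by unitarity. So $\dagger$ preserves this isotypic part.

Fix a Leray summand of the cohomology of $A^t$ containing $H^D(S_K,W)$, and pass to the part which is primitive along the fibres. Its isotypic part has the form $H_I(\Pi)\otimes E$, where $E$ is a $\overline{\mathbb Q}$-vector space. The algebra $\mathrm{End}(E)$ is generated by Hecke operators and endomorphisms of the local system.

The map $\dagger$ normalizes this algebra. By the Skolem–Noether theorem, $\dagger=\dagger_1\otimes\dagger_2$ with $\dagger_2$ an antilinear bijection of $E$. Then $\dagger_1$ satisfies condition 2 of Definition 2.2.

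The cup product and the polarization of $A$ give a Hermitian form on the isotypic part. It is algebraic on Betti classes, and the Hodge components are orthogonal for it. Its adjoint involution preserves $\mathrm{End}(E)$, so it factors as $h\otimes h_E$ with $h_E$ algebraic.

By the Hodge–Riemann relations, this form is the $L^2$-product on each Hodge component, up to sign and the normalization of the measure. The usual normalizations differ by algebraic numbers and powers of $\pi$. Thus $(h,\dagger_1)$ has the required properties. ∎

By the definition of the arithmetic automorphic period as a Petersson norm, we obtain
$$Q(H_I(\Pi))\approx P^{(I)}(\Pi).\tag{3.2}$$
Passing between unitary groups and similitude groups changes such norms by CM periods and powers of $\pi$. The relation $\approx$ ignores these factors.

## 4. Known period relations

All representations in this chapter are admissible. We state the results only modulo $\mathcal C$.

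**Ingredient A** (Harris [Har97], Guerberoff [Gue16]; see [Lin26, §3.3] for the general statement and further references). *For every choice of $V$ and $\pi$ as in Section 3.1, and every pair $(\eta,m)$ adapted to $(\Pi,I)$,*
$$L^S(m,\Pi\otimes\eta)\approx P^{(I)}(\Pi).$$

**Ingredient B** (Lin [Lin15, Chapter 7], [Lin26, Theorem 0.2]). *There are non-zero numbers $P^{(r)}(\Pi,\sigma)$, with $P^{(0)}(\Pi,\sigma)\approx1$, such that for all $I$,*
$$P^{(I)}(\Pi)\approx\prod_{\sigma\in\Sigma}P^{(I(\sigma))}(\Pi,\sigma).$$

In particular, (3.2) gives
$$P^{(r)}(\Pi,\sigma)\approx Q(H_{r,\sigma}(\Pi)).\tag{4.1}$$

By Proposition 3.1, the numbers $Q_j(M_\sigma(\Pi))$ are the Petersson norms of the rational coherent cohomology classes on the ball quotient.

**Ingredient C** (Grobner–Harris–Lin [GHL25], main factorization theorem, in the form up to archimedean constants given in Theorem 2 of their introduction). *Let $\Pi$ be $(n+5)$-regular, and let $M_\sigma(\Pi)$ be the ball quotient motive used there. Then*
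$$P^{(r)}(\Pi,\sigma)\approx c\cdot Q_1(M_\sigma(\Pi))\cdots Q_r(M_\sigma(\Pi)),$$
*where $c\neq0$ depends only on $r$, $\sigma$ and the infinity type of $\Pi$.*

In [GHL25], the constant $c$ is controlled by a conjecture on archimedean integrals. We do not assume that conjecture.

**Ingredient D** (Grobner–Harris–Lin–Raghuram, stated as Theorem 1 in the introduction of [GHL25]; see also [Lin15, Chapter 9]). *Let $\Pi$ and $\Pi'$ have exponents $a_i(\sigma)$ and $b_j(\sigma)$, with $|a_i(\sigma)+b_j(\sigma)|\geq7$ for all $i,j,\sigma$. Then every non-zero critical value satisfies*
$$L^S(m,\Pi\times\Pi')\approx\prod_{\sigma}\ \prod_{r=0}^{n}P^{(r)}(\Pi,\sigma)^{sp(r,\Pi;\Pi',\sigma)}\prod_{r=0}^{n'}P^{(r)}(\Pi',\sigma)^{sp(r,\Pi';\Pi,\sigma)}.$$

Here $sp(r,\Pi;\Pi',\sigma)$ is the number of indices $j$ for which exactly $r$ of the sums $a_i(\sigma)+b_j(\sigma)$ are negative.

## 5. Factorization of motives

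We assume Hypothesis P from now on. We write $\lambda_{r,\sigma}(\Pi)=\lambda(H_{r,\sigma}(\Pi))$.

### 5.1 Factorization over the infinite places

**Proof of Theorem 0.1.** Let $H$ and $H'$ be the motives given by two choices of $(V,\pi)$ of sign $I$. Take a pair $(\eta,m)$ adapted to $(\Pi,I)$. By (3.2) and Ingredient A,
$$Q(H)\approx L^S(m,\Pi\otimes\eta)\approx Q(H').$$
Proposition 2.5 gives $H\asymp H'$.

Next, Ingredient B together with (2.1), (3.2) and (4.1) gives
$$Q(H_I(\Pi))\approx Q\Big(\bigotimes_\sigma H_{I(\sigma),\sigma}(\Pi)\Big).$$
By Proposition 2.5(2) and (2.3),
$$\lambda(H_I(\Pi))=\sum_{\sigma\in\Sigma}\lambda_{I(\sigma),\sigma}(\Pi).\tag{5.1}$$
The second assertion now follows from Proposition 2.5(1). ∎

### 5.2 An auxiliary representation

**Lemma 5.1.** *There is an admissible representation $\Pi^0$ with the same infinity type as $\Pi$ such that $\lambda_{r,\sigma}(\Pi^0)=0$ for all $r$ and $\sigma$.*

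**Proof.** Fix a finite place $w$ of $F^+$ which is inert in $F$. Choose a totally real cyclic extension $E^+/F^+$ of degree $n$ in which $w$ splits completely, and put $E=E^+F$.

We choose a unitary Hecke character $\chi$ of $E$ with three properties:

- its restriction to the ideles of $E^+$ is $\varepsilon_{E/E^+}^{\,n-1}$;
- its exponents at the $n$ embeddings above each $\sigma$ are $a_1(\sigma),\dots,a_n(\sigma)$;
- its components at the $n$ places above $w$ are distinct.

To see that $\chi$ exists, note that the characters with the given restriction form a torsor under the characters of $U(1)(E^+)\backslash U(1)(\mathbb A_{E^+})$. The product of the local groups $U(1)$ above $w$ and infinity is compact and embeds in this quotient. So any character of this product extends.Put $\Pi^0=AI_{E/F}(\chi)$. It is conjugate self-dual and has the required infinity type. It is cuspidal because the Galois conjugates of $\chi$ are distinct. Its parameter at $w$ is discrete, so it is admissible.

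The critical values of $L(s,\Pi^0\otimes\eta)$ are critical Hecke $L$-values over the CM field $E$. The non-zero ones lie in $\mathcal C$ [Bla86]. Ingredient A then gives $Q(H_{r,\sigma}(\Pi^0))\approx1$. Apply Proposition 2.5(2) with $Y=\mathbf 1$. ∎

### 5.3 Exterior powers

**Proposition 5.2.** *Let $\Pi$ be $(n+5)$-regular, and suppose that the motivic Galois group of $M=M_\sigma(\Pi)$ contains $SL_n$. Then $\lambda_{r,\sigma}(\Pi)=\lambda(\Lambda^rM)$ for $0\leq r\leq n$.*

**Proof.** For $r=0$ or $n$, both motives have rank one and both weights are zero. Let $0<r<n$.

The motive $M$ is simple. By Theorem 0.1(1), it is independent of all choices up to a twist of rank one. We may therefore take it to be the motive of Ingredient C.

Let $\Pi^0$ be as in Lemma 5.1, and put $M^0=M_\sigma(\Pi^0)$. Ingredient C holds for $\Pi$ and $\Pi^0$ with the same constant $c$. Eliminating $c$ and using (2.2) and (4.1), we find
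$$Q(H_{r,\sigma}(\Pi))\,Q(\Lambda^rM^0)\approx Q(\Lambda^rM)\,Q(H_{r,\sigma}(\Pi^0)).$$
Proposition 2.5(2) and Lemma 5.1 give
$$\lambda_{r,\sigma}(\Pi)+\lambda(\Lambda^rM^0)=\lambda(\Lambda^rM).\tag{5.2}$$

The Lie algebra of $G^{\rm der}$ acts on $M$ through one simple factor $\mathfrak{sl}_n$. So $\lambda(\Lambda^rM)$ takes the value $1$ on one simple coroot and $0$ on all the others. Both terms on the left of (5.2) are dominant and integral. Hence one of them is zero.

Suppose that $\lambda_{r,\sigma}(\Pi)=0$. Then $\Lambda^rM^0\asymp\Lambda^rM$. These motives have the same rank and the second is simple, so $\Lambda^rM^0$ is simple.

On the other hand, $\lambda(M^0)=0$ by Lemma 5.1. Thus $M^0=L\oplus Y$ with $L$ of rank one and $Y$ of rank $n-1$, and
$$\Lambda^rM^0=(L\otimes\Lambda^{r-1}Y)\oplus\Lambda^rY.$$
Both summands are non-zero because $0<r<n$. This is a contradiction.

Hence $\lambda(\Lambda^rM^0)=0$, and (5.2) is the assertion. ∎

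**Proof of Theorem 0.2.** Put $Y=\bigotimes_\sigma\Lambda^{I(\sigma)}M_\sigma(\Pi)$. By (5.1) and Proposition 5.2, we have $\lambda(H_I(\Pi))=\lambda(Y)$. Hence $H_I(\Pi)\asymp Y$.

The motive $Y$ is simple, since $\prod_\sigma SL_n$ acts irreducibly on it. It has the same rank as $H_I(\Pi)$ by (3.1). Therefore $H_I(\Pi)\cong Y\otimes L$. ∎

## 6. Functoriality of motives

We prove Theorem 0.3. The identities of $L$-functions in the first two sections are those used for periods in [Lin15, Chapter 8].

### 6.1 Automorphic induction

Let $\Pi=AI(\Pi')$. The exponents of $\Pi$ at $\sigma$ are the exponents of $\Pi'$ at all the $\sigma'\mid\sigma$. Define $I'(\sigma')$ to be the number of exponents of $\Pi'$ at $\sigma'$ which are among the $I(\sigma)$ smallest exponents of $\Pi$ at $\sigma$. The sign $I'$ is anisotropic if $I$ is.

If $(\eta,m)$ is adapted to $(\Pi,I)$, then $(\eta\circ N_{F'/F},m)$ is adapted to $(\Pi',I')$, and
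$$L^S(m,\Pi\otimes\eta)=L^S(m,\Pi'\otimes\eta\circ N_{F'/F}).$$
Ingredient A gives $Q(H_I(\Pi))\approx Q(H_{I'}(\Pi'))$. We conclude by Proposition 2.5. ∎

### 6.2 Base change

Let $\Pi'=BC(\Pi)$ and $l=[F':F]$. Take $(\eta,m)$ adapted to $\Pi$ and to the sign which is $r$ at $\sigma$ and $0$ elsewhere. We have
$$L^S(m,\Pi'\otimes\eta\circ N_{F'/F})=\prod_{\varepsilon}L^S(m,\Pi\otimes\eta\varepsilon),$$
where $\varepsilon$ runs over the characters of $\mathrm{Gal}(F'/F)$. Ingredient A, Proposition 2.5 and (5.1) give
$$\sum_{\sigma'\mid\sigma}\lambda_{r,\sigma'}(\Pi')=l\,\lambda_{r,\sigma}(\Pi).$$

The representation $\Pi'$ is Galois invariant. So $L^S(m,\Pi'\otimes\eta')=L^S(m,\Pi'\otimes\eta'^{\,g})$ for every Hecke character $\eta'$ of $F'$ and every $g\in\mathrm{Gal}(F'/F)$. The group permutes the $\sigma'\mid\sigma$ transitively. By Ingredient A and Proposition 2.5 again, the $l$ weights $\lambda_{r,\sigma'}(\Pi')$ are equal.

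Dividing by $l$, we get $\lambda_{r,\sigma'}(\Pi')=\lambda_{r,\sigma}(\Pi)$. We conclude by Proposition 2.5(1). ∎

### 6.3 Tensor products

The exponents of $\Psi$ at $\tau\in\Sigma$ are the sums $a_i(\tau)+b_j(\tau)$. Since $\Psi$ is $16$-regular, there are integers $k(\tau)$ such that:

- all the numbers $a_i(\tau)+b_j(\tau)+k(\tau)$ have absolute value at least $7$;
- the only negative one is $a_n(\sigma)+b_{n'}(\sigma)+k(\sigma)$.

Let $\eta$ be a conjugate self-dual Hecke character with exponents $k(\tau)$. Let $m$ be critical for $\Psi\otimes\eta$ and in the half-plane of absolute convergence.

By Ingredient A, twisting by $\eta$ does not change the periods $P^{(I)}$ modulo $\mathcal C$, and hence does not change the local periods. For the pair $(\Pi,\Pi'\otimes\eta)$, the only non-zero split indices with $r>0$ are the two with $r=1$ at $\sigma$. Both are equal to $1$.

Ingredients A and D therefore give
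$$Q(M_\sigma(\Psi))\approx L^S(m,\Pi\times(\Pi'\otimes\eta))\approx P^{(1)}(\Pi,\sigma)\,P^{(1)}(\Pi',\sigma)\approx Q(M_\sigma(\Pi)\otimes M_\sigma(\Pi')).$$
We conclude by Proposition 2.5. ∎

## 7. Algebraic independence and Tate classes

We prove Corollary 0.4.

### 7.1 Algebraic independence of the local periods

Let $R\subset\mathbb C$ be the ring spanned by the periods of the motives of rank one. Every element of $\mathcal C$ is algebraic over its field of fractions. By (4.1), it suffices to prove that the numbers $q_{r,\sigma}=Q(H_{r,\sigma}(\Pi))$, $0<r<n$, are algebraically independent over $R$.

A polynomial relation can be written as
$$\sum_{e,L}z_{e,L}\prod_{r,\sigma}q_{r,\sigma}^{\,e_{r,\sigma}}=0.$$
Here $e$ runs over families of non-negative integers, $L$ runs over isomorphism classes of rank one motives, and $z_{e,L}\in\mathrm{Per}(L)$. By Lemma 2.3, the term indexed by $(e,L)$ is a period of the simple motive
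$$X_{e,L}=\Big(\bigotimes_{r,\sigma}H_{r,\sigma}(\Pi)^{\otimes2e_{r,\sigma}}\Big)^{\rm top}\otimes L.$$

By Proposition 5.2, the $\lambda_{r,\sigma}(\Pi)$ are the fundamental weights of $\prod_\sigma SL_n$. They are linearly independent. So the highest weight of $X_{e,L}$ for $T'$ determines $e$, and its highest weight for $T$ then determines $L$.

The motives $X_{e,L}$ are thus pairwise non-isomorphic. By Hypothesis P, all the $z_{e,L}$ vanish. ∎

### 7.2 Tate classes

Let $X$ be a tensor product as in the statement. By Theorem 0.2, it belongs to the tensor category generated by the $M_\sigma(\Pi)$ and finitely many motives of rank one. The derived group of the Galois group $G$ of this category is $\prod_\sigma SL_n$.

By assumption, the Zariski closure of the image of every open Galois subgroup contains $G^{\rm der}$. Every Tate class therefore lies in the $\ell$-adic realization of $X^{G^{\rm der}}$, which is a sum of motives of rank one. The Tate classes are spanned by those summands $L$ on which an open Galois subgroup acts trivially.

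Choose number fields $k$ and $E$ such that $L$ is defined over $k$ with coefficients in $E$. The Hodge–Tate comparison shows that the Hodge number of $L$ is zero for one embedding of $E$ and all embeddings of $k$. The Hodge filtration is a filtration by $k\otimes E$-modules, so the same holds for all embeddings of $E$.

Thus the rational Hodge structure underlying $L$ has type $(0,0)$, and $L_B$ is spanned by Hodge classes. ∎

## References

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-parameters of classical groups*, arXiv:2410.13504.

[And96] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996).

[And04] Y. André, *Une introduction aux motifs*, Panoramas et Synthèses 17, SMF, 2004.

[Bla86] D. Blasius, *On the critical values of Hecke L-series*, Ann. of Math. 124 (1986).

[GHL25] H. Grobner, M. Harris, J. Lin, *Factorization of periods, construction of automorphic motives and Deligne's conjecture over CM-fields*, arXiv:2509.02303.

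[Gue16] L. Guerberoff, *Period relations for automorphic forms on unitary groups and critical values of L-functions*, Doc. Math. 21 (2016).

[Har97] M. Harris, *L-functions and periods of polarized regular motives*, J. reine angew. Math. 483 (1997).

[IP23] A. Ichino, K. Prasanna, *Hodge classes and the Jacquet–Langlands correspondence*, Forum Math. Pi 11 (2023).

[KMSW14] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.

[Lin15] J. Lin, *Special values of automorphic L-functions for $GL_n\times GL_{n'}$ over CM fields, factorization and functoriality of arithmetic automorphic periods*, thesis, arXiv:1511.03519.

[Lin26] J. Lin, *Factorization of global arithmetic automorphic periods on unitary groups*, arXiv:2612.44046.

[Mok15] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. 235 (2015).

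[MR87] V. K. Murty, D. Ramakrishnan, *Period relations and the Tate conjecture for Hilbert modular surfaces*, Invent. Math. 89 (1987).

[MVW87] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, Springer, 1987.

[Yos01] H. Yoshida, *Motives and Siegel modular forms*, Amer. J. Math. 123 (2001).
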